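\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\def\CC{\mathbb{C}}
\def\ZZ{\mathbb{Z}}
\def\h{\mathfrak{h}}
\def\e{\mathbf{e}}
\def\ii{\mathrm{i}}
\def\al{\alpha}
\def\be{\beta}
\def\ga{\gamma}
\def\de{\delta}
\def\la{\lambda}
\def\si{\sigma}
\def\om{\omega}
\def\F{\mathcal{F}}
\def\C{\mathcal{C}}
\def\Orb{\mathcal{O}}
\def\Z{\mathcal{Z}}
\DeclareMathOperator\tr{tr}
\DeclareMathOperator\asdim{asdim}
\DeclareMathOperator\qdim{qdim}

\begin{document}

\title[Lattice Orbifolds of Prime Order]{Lattice Orbifolds of Prime Order and the Finite Fourier Transform}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
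Let $\si$ be an isometry of prime order of a positive-definite even lattice $Q$. Bakalov, Elsinger, Kac and Todorov found the irreducible modules of the orbifold $V_Q^\si$, their characters, and the modular transformations of these characters. We give a short proof of their results. The twisted traces are written as theta series of a single even lattice divided by eta products, and their transformation laws are obtained by completing the square in a finite Gauss sum. The argument treats order $2$ together with the odd primes, and it evaluates the constants that were left undetermined.
\end{abstract}

\maketitle

\tableofcontents

\section{Introduction}

By the work of Zhu \cite{Z}, a regular vertex algebra has finitely many irreducible modules, and $\mathrm{SL}_2(\ZZ)$ acts on the span of their characters. Here \emph{regular} means that every weak module is a direct sum of irreducible ordinary ones; we also require the algebra to be simple, self-dual and of CFT type. The vertex algebra $V_Q$ of a positive-definite even lattice $Q$ has all these properties \cite{DLM1}.

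Miyamoto and Carnahan \cite{Mi,CM} showed that regularity passes from $V$ to the fixed points $V^\si$ of an automorphism of finite order. Dong, Ren and Xu \cite{DRX1} located the irreducible $V^\si$-modules inside the twisted $V$-modules. The general theory also relates the modular transformations for $V^\si$ to those of twisted trace functions \cite{DLM2,DRX2,JS}, but it does not evaluate the coefficients.

For $V=V_Q$ and an isometry $\si$ of prime order $p$, explicit formulas were obtained by Bakalov, Elsinger, Kac and Todorov \cite{BEKT}. Related work covers isometries of order two \cite{BE,GLM}, unimodular lattices \cite{EMS}, and orbifolds with group-like fusion \cite{La}. The proof in \cite{BEKT} computes the action of $\si$ on a basis of each twisted module and transforms the Fock space traces using the Jacobi triple product. It then applies the Kac--Peterson formula \cite{KP} for the action of a general modular matrix on the theta functions of a rescaled lattice. That last step leaves $p-1$ constants unevaluated and requires a separate treatment of $p=2$.

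Here we reprove the classification and the character formulas (Theorem \ref{class}) and the transformation laws (Theorem \ref{main}) for all primes, with all constants evaluated. The asymptotic and quantum dimensions follow (Corollary \ref{dims}). Two observations replace the steps just described. First, $g$ acts on a $g$-twisted module as $e^{2\pi\ii L_0}$, up to a scalar, so the traces can be read off from the grading. Second, every twisted trace is a theta series of the even lattice $M=Q^\si$, weighted by a Gaussian function on $M^*/M$, divided by an eta product. The substitution $\tau\mapsto-1/\tau$ acts on the weight by the finite Fourier transform, which we compute by completing the square (Lemma \ref{fourier}).

No statement of \cite{BEKT} is used. We quote two results on vertex algebras that are also the starting point of that paper, Theorems \ref{DRX} and \ref{BK}, and the classical laws \eqref{poisson} and \eqref{dedekind} for theta and eta functions. The tools are not new. The operator $e^{2\pi\ii L_0}$ is used in this way in \cite{DLM2,DRX1,EMS}, and eta products appear as lattice traces in \cite{EMS,La}. Fourier transforms of finite Gaussians are standard in the theory of the Weil representation \cite{W,S}. The matrix in Lemma \ref{etalemma} and the final passage from traces to characters are the same as in \cite{BEKT}. Remark \ref{compare} compares the statements, and Section \ref{examples} checks the constants in orders $2$ and $3$.

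\section{Lattice Vertex Algebras and Their Orbifolds}

This section fixes the notation and states the background results. We write $\e(x)=e^{2\pi\ii x}$, $\om=\e(1/p)$, and $q^s=\e(s\tau)$ for $\operatorname{Im}\tau>0$.

\subsection{The lattices $M$ and $P$}

Let $Q$ be a positive-definite even lattice of rank $r$, and let $\si$ be an isometry of $Q$ of prime order $p$. Extend the form bilinearly to $\h=\CC\otimes_\ZZ Q$ and put $|h|^2=(h|h)$. Let $\h_0$ be the subspace fixed by $\si$, let $r_0=\dim\h_0$, and let $\pi_0=\frac1p\sum_{i=0}^{p-1}\si^i$ be the orthogonal projection onto $\h_0$. The characteristic polynomial of $\si$ is rational, so the eigenvalues $\om,\dots,\om^{p-1}$ have a common multiplicity $d$. Thus $r=r_0+(p-1)d$. Set
\[
M=Q\cap\h_0,\qquad P=\pi_0(Q),\qquad A=M^*/M,\qquad D=Q^*/Q,
\]
where the duals of lattices in $\h_0$ are taken in $\h_0$. Since $(x|\pi_0y)=(x|y)$ for $x\in\h_0$, we have
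\[
P^*=Q^*\cap\h_0,\qquad M^*=\pi_0(Q^*),\qquad pP\subset M\subset P\cap P^*.
\]

We assume throughout that
\begin{equation}\label{H}
p|a|^2\in2\ZZ\qquad(a\in P).
\end{equation}
This is the hypothesis $Q=\bar Q$ of \cite{BEKT}. It is automatic for odd $p$, because $p|\pi_0\al|^2=\sum_{i=0}^{p-1}(\al|\si^i\al)$ and the terms $i$ and $p-i$ agree. It implies
\begin{equation}\label{ptors}
(\mu|a)+\tfrac k2|a|^2\in\tfrac1p\ZZ\qquad(\mu\in M^*,\ a\in P,\ k\in\ZZ).
\end{equation}

We fix a set $\C$ of representatives of $M^*/P$, and a set $\Orb$ of representatives of the $\si$-orbits of length $p$ in $D$. The subgroup of fixed points in $D$ is denoted $D^\si$. A coset $\la+Q$ that meets $\h_0$ is always represented by some $\la\in P^*$; these cosets form the subgroup $P^*/M$ of $D^\si$.

\subsection{The orbifold}

Recall that $V_Q=\F\otimes\CC_\varepsilon[Q]$, where $\F$ is the Fock space of $\h$ and $\CC_\varepsilon[Q]$ is the twisted group algebra with $e^\al e^\be=(-1)^{(\al|\be)}e^\be e^\al$. The irreducible $V_Q$-modules are $V_{\la+Q}=\F\otimes\CC_\varepsilon[Q]e^\la$ for $\la+Q\in D$; see \cite{D}. The isometry $\si$ lifts to an automorphism of $\CC_\varepsilon[Q]$ and of $V_Q$, with $\si(e^\al)=\pm e^{\si\al}$ for $\al\in Q$ and $\si(e^\al)=e^\al$ for $\al\in M$ \cite[Section 4.1]{BK}.

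This lift has order $p$ (cf.\ \cite[Lemma 12.1]{Bo}). Indeed, write $\si^p(e^\al)=c\,e^\al$. The product $u=e^\al\si(e^\al)\cdots\si^{p-1}(e^\al)$ is a nonzero multiple of some $e^\be$ with $\be\in M$, so $\si u=u$. Moving the last factor of $\si u$ to the front gives $\si u=c\,(-1)^{p|\pi_0\al|^2}u$. Hence $c=1$ by \eqref{H}.

Twisted modules are taken to be ordinary. In a $g$-twisted module, a vector $a$ with $ga=\e(-m)a$ has modes $a_{(n)}$ with $n\in m+\ZZ$. We say that an invertible operator $\phi$ on a module \emph{implements} $g$ if $\phi\,Y(a,z)\phi^{-1}=Y(ga,z)$ for all $a$.

\begin{theorem}[\cite{Mi,CM}, {\cite[Section 3]{DRX1}}, \cite{MT}]\label{DRX}
Let $V$ be regular and let $\si$ be an automorphism of $V$ of prime order $p$. Suppose that $L_0$ has positive eigenvalues on all irreducible $\si^l$-twisted modules $(0\le l\le p-1)$ other than $V$. The group $\langle\si\rangle$ permutes the isomorphism classes of these twisted modules, including $V$; choose one module $N$ from each orbit. If the orbit has length $p$, take $N$ itself. Otherwise take the $p$ eigenspaces of an operator $\phi$ on $N$ that implements a generator of $\langle\si\rangle$ and satisfies $\phi^p=1$. The result is a complete list of pairwise non-isomorphic irreducible $V^\si$-modules.
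\end{theorem}

\subsection{Theta and eta functions}

For a function $F(\tau,h)$, put
\[
(F|S)(\tau,h)=e^{-\pi\ii|h|^2/\tau}\,F(-1/\tau,\,h/\tau).
\]
For a positive-definite even lattice $K$ and a function $f\colon K^*/K\to\CC$, put
\begin{align*}
\Theta^K_f(\tau,h)&=\sum_{x\in K^*}f(x)\,\e((x|h))\,q^{|x|^2/2},\\
\hat f(y)&=|K^*/K|^{-1/2}\sum_{x\in K^*/K}f(x)\,\e(-(x|y)).
\end{align*}
Poisson summation gives \cite[Theorem 13.5]{K}
\begin{equation}\label{poisson}
\Theta^K_f\,|\,S=(-\ii\tau)^{(\operatorname{rank}K)/2}\,\Theta^K_{\hat f}.
\end{equation}
We write $\de_\la$ for the indicator function of $\la+K$.

The function $\eta(\tau)=q^{1/24}\prod_{n\ge1}(1-q^n)$ satisfies Dedekind's functional equation \cite[Theorem 3.4]{A}: for integers $a,b,c,t$ with $at-bc=1$ and $c>0$,
\begin{equation}\label{dedekind}
\eta\Bigl(\frac{a\tau+b}{c\tau+t}\Bigr)
=\e\Bigl(\frac{a+t}{24c}+\frac{s(-t,c)}2\Bigr)\bigl(-\ii(c\tau+t)\bigr)^{1/2}\eta(\tau).
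\end{equation}
Here $s(m,c)=\sum_{i=1}^{c-1}\frac ic\bigl(\frac{mi}c-\lfloor\frac{mi}c\rfloor-\frac12\bigr)$ is the Dedekind sum. In particular, $\eta(-1/\tau)=(-\ii\tau)^{1/2}\eta(\tau)$.

\section{Twisted Modules over $V_Q$}

In this section $g=\si^l$ with $1\le l\le p-1$. We count the irreducible $g$-twisted modules and find their grading.

Put $Q_\perp=Q\cap\h_0^\perp$ and $Q_\si=Q\cap(1-\si)Q^*$, and let $\kappa=[Q_\perp:Q_\si]^{1/2}$ be the \emph{defect} of $\si$. Replacing $\si$ by $g$ changes none of $M$, $P$, $d$, $D^\si$, $\kappa$, since $1-\si$ and $1-g$ divide each other in $\ZZ[\si]$. Let $\F_g$ be the twisted Fock space. It is the polynomial algebra in the modes $a_{(-n)}$, $n>0$, where $a$ runs over a basis of the $\e(n)$-eigenspace of $g$ in $\h$.

\begin{theorem}[{\cite[Sections 4.2--4.6]{BK}}]\label{BK}
The irreducible $g$-twisted $V_Q$-modules correspond bijectively, up to isomorphism, to the irreducible graded spaces $W=\bigoplus_{x\in\h_0}W_x$ equipped with invertible operators $U_\al\colon W_x\to W_{x+\pi_0\al}$ $(\al\in Q)$ such that
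\begin{equation}\label{U}
U_\al U_\be=c_{\al,\be}\,U_{\al+\be},\qquad
U_{g\al}=c_\al\,\e((\al|x))\,U_\al\quad\text{on }W_x.
\end{equation}
Here $c_{\al,\be}$ and $c_\al$ are nonzero constants independent of $W$ and $x$. The module attached to $W$ is $\F_g\otimes W$; the positive modes of $\h$ annihilate $W$, and $h_{(0)}$ acts on $W_x$ as $(h|x)$ for $h\in\h_0$. There are $|D^\si|$ such modules. For each of them, the weights $x$ with $W_x\ne0$ form one coset in $M^*/P$, and $\dim W_x=\kappa$ for these $x$.
\end{theorem}

For $\mu\in M^*$, let $\Z_{\mu,l}$ be the set of isomorphism classes of irreducible $\si^l$-twisted modules with set of weights $\mu+P$.

\begin{lemma}\label{count}
Each $\Z_{\mu,l}$ has $z:=|D^\si|/|M^*/P|$ elements. Moreover, the constant $v_0:=|D^\si|^{-1/2}$ satisfies
\begin{equation}\label{v0}
v_0=\frac{\kappa\,|P/M|}{p^{d/2}\,|A|^{1/2}}=\frac{p^{d/2}}{z\,\kappa\,|A|^{1/2}}.
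\end{equation}
\end{lemma}

\begin{proof}
Given $\la\in Q^*$, choose $\xi\in\h$ with $(g^{-1}-1)\xi=\pi_0\la-\la$. Shift the grading of $W$ by $\pi_0\la$, and replace $U_\al$ by $\e((\al|\xi))U_\al$. This invertible operation preserves \eqref{U}, because $\e((g\al-\al|\xi))=\e((\al|\pi_0\la))$. Since $\pi_0(Q^*)=M^*$, all the sets $\Z_{\mu,l}$ have the same size, which must be $z$.

Now consider the chain
\[
(1-\si)Q_\perp\subset(1-\si)Q\subset Q_\si\subset Q_\perp,
\]
of total index $\det_{\h_0^\perp}(1-\si)=p^d$. The first quotient is isomorphic to $Q/(M+Q_\perp)\cong P/M$. The second is the image of $D^\si$ under $1-\si$. The kernel of this map is $P^*/M$, of order $|M^*/P|$, so the second quotient has order $z$. The third has order $\kappa^2$. Hence $p^d=z\kappa^2|P/M|$, and the two fractions in \eqref{v0} are equal. Their product is $|P/M|/(z|A|)=|D^\si|^{-1}$.
\end{proof}

The next formula is well known (cf.\ \cite{DL}).

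\begin{lemma}\label{weight}
On $W_x$, the operator $L_0$ acts as $\Delta+|x|^2/2$, where $\Delta=d(p^2-1)/(24p)$.
\end{lemma}

\begin{proof}
Let $a,b\in\h$ satisfy $ga=\e(-m)a$ and $gb=\e(m)b$, with $0\le m<1$. The Borcherds identity \cite[Remark 3.1]{BK} gives
\[
(a_{(-1)}b)_{(1)}+\binom m2(a|b)
=\sum_{i\ge0}\bigl(a_{(m-1-i)}b_{(1-m+i)}+b_{(-m-i)}a_{(m+i)}\bigr).
\]
On $W_x$ the right side is $(a|x)(b|x)$ if $m=0$, and zero otherwise. The conformal vector is half the sum of $a_{(-1)}b$ over a pair of dual eigenbases. So $L_0$ acts as $\frac12|x|^2+\frac d4\sum_{j=1}^{p-1}\frac jp\bigl(1-\frac jp\bigr)$, as claimed.
\end{proof}

Since $[L_0,a_{(-n)}]=na_{(-n)}$ for $a\in\h$, the lemma determines $L_0$ on all of $\F_g\otimes W$. In particular, its eigenvalues are positive.

\section{Characters of Irreducible $V_Q^\si$-modules}

We now compute, for the relevant modules $X$ and operators $\phi$, the traces
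\[
\tr_X\phi\;\e(h_{(0)})\,q^{L_0-r/24}\qquad(h\in\h_0).
\]
We call this the \emph{graded trace} of $\phi$. For $\phi=1$ it is the \emph{character} of $X$.

\subsection{The action of $\si$}

Comparing $\h$-weights shows that $\si$ permutes the untwisted modules according to its action on $D$. Let $\la+Q\in D^\si$. If $\la\in P^*$, then $\si$ is implemented on $V_{\la+Q}$ by
\[
\phi(u\otimes e^\al e^\la)=\si u\otimes\si(e^\al)e^\la,
\]
and $\phi^p=1$. If $\la+Q$ does not meet $\h_0$, choose any $\phi$ that implements $\si$, and rescale it by Schur's lemma so that $\phi^p=1$. In both cases, let $V^j_{\la+Q}$ be the $\om^{-j}$-eigenspace of $\phi$.

For $N\in\Z_{\mu,l}$, define
\begin{equation}\label{phimu}
\phi_\mu=\e\bigl(L_0-\Delta-|\mu|^2/2\bigr).
\end{equation}
A mode $a_{(n)}$ of a homogeneous vector changes $L_0$ by $-n$ modulo $\ZZ$. Therefore $\phi_\mu$ implements $\si^l$. It is the identity on $W_\mu$, and $\phi_\mu^p=1$ by \eqref{ptors} and Lemma \ref{weight}. Let $N^j_\mu$ be the $\om^{-j}$-eigenspace of $\phi_\mu$. Replacing $\mu$ by $\mu'\in\mu+P$ only shifts the label $j$ by $p(|\mu'|^2-|\mu|^2)/2$.

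\subsection{Graded traces}

For $\mu\in M^*$ and $0\le k\le p-1$, define a function on $M^*$ by
\[
f_{\mu,k}(x)=
\begin{cases}
\e\bigl(\frac k2(|x|^2-|\mu|^2)\bigr),&x\in\mu+P,\\
0,&\text{otherwise}.
\end{cases}
\]
Because $M$ is even, $f_{\mu,k}$ is a function on $A$. Also put
\[
\eta_k(\tau)=q^{1/(24p)}\prod_{n\ge1}(1-\om^{kn}q^{n/p})
=\e\Bigl(-\frac k{24p}\Bigr)\,\eta\Bigl(\frac{\tau+k}p\Bigr).
\]
We need three families of functions:
\[
F_\la=\frac{\Theta^Q_{\de_\la}}{\eta(\tau)^r},\qquad
G_\la=\frac{\Theta^M_{\de_\la}}{\eta(\tau)^{r_0-d}\,\eta(p\tau)^d},\qquad
H_{\mu,k}=\frac{\kappa\;\Theta^M_{f_{\mu,k}}}{\eta(\tau)^{r_0-d}\,\eta_k(\tau)^d}.
\]
Here $\la\in Q^*$ for $F_\la$, and $\la\in P^*$ for $G_\la$. We set $G_\la=0$ if $\la+Q$ does not meet $\h_0$.

\begin{proposition}\label{traces}
The character of $V_{\la+Q}$ is $F_\la$. If $\la+Q\in D^\si$ and $1\le k\le p-1$, the graded trace of $\phi^k$ on $V_{\la+Q}$ is $G_\la$. If $N\in\Z_{\mu,l}$ and $0\le k\le p-1$, the graded trace of $\phi_\mu^k$ on $N$ is $H_{\mu,k}$.
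\end{proposition}

\begin{proof}
The first claim is immediate from the construction of $V_{\la+Q}$.

The operator $\phi^k$ sends the $\h$-weight $x$ to $\si^kx$, so only the weights in $(\la+Q)\cap\h_0$ contribute to its trace. If there are any, they form the coset $\la+M$, and on each of these weight spaces $\phi^k$ acts as $\si^k$ acts on $\F$. The graded trace of $\si^k$ on $\F$ is $q^{-r/24}\prod_{n\ge1}\det_\h(1-q^n\si^k)^{-1}$. Now $\det_\h(1-t\si^k)=(1-t)^{r_0-d}(1-t^p)^d$, which gives $G_\la$.

The space $\F_{\si^l}$ has $r_0$ generators in each positive integer degree, and $d$ generators in each degree $n/p$ with $n\ge1$, $p\nmid n$. By Lemma \ref{weight} and \eqref{phimu}, the graded trace of $\phi_\mu^k$ is
\[
\kappa\,\Theta^M_{f_{\mu,k}}\;q^{\Delta-r/24}\prod_{n\ge1}(1-q^n)^{d-r_0}(1-\om^{kn}q^{n/p})^{-d}.
\]
This equals $H_{\mu,k}$, since $\frac r{24}-\Delta=\frac{r_0-d}{24}+\frac d{24p}$.
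\end{proof}

\subsection{The irreducible modules}

\begin{theorem}\label{class}
The irreducible $V_Q^\si$-modules are, up to isomorphism and without repetition, the following, where $0\le j\le p-1$.

\smallskip\noindent
{\upshape(Type 1)} The modules $V^j_{\la+Q}$ for $\la+Q\in D^\si$, with characters
\[
\chi^j_\la=\frac1p\Bigl(F_\la+\sum_{k=1}^{p-1}\om^{jk}G_\la\Bigr).
\]
{\upshape(Type 2)} The modules $V_{\la+Q}$ for $\la+Q\in\Orb$, with characters $\chi_\la=F_\la$.

\smallskip\noindent
{\upshape(Type 3)} The modules $N^j_\mu$ for $\mu\in\C$, $1\le l\le p-1$ and $N\in\Z_{\mu,l}$, with characters
\[
\chi^j_{N,\mu}=\frac1p\sum_{k=0}^{p-1}\om^{jk}H_{\mu,k}.
\]
The last formula holds for every $\mu\in M^*$.
\end{theorem}

\begin{proof}
On every irreducible twisted or untwisted module, $L_0$ is positive, except on the line spanned by the vacuum of $V_Q$. So Theorem \ref{DRX} applies. Each twisted module is fixed by $\langle\si\rangle$, because $\phi_\mu$ implements a generator. This gives the list. For the characters, apply Proposition \ref{traces} to the projections $\frac1p\sum_k\om^{jk}\phi^k$ and $\frac1p\sum_k\om^{jk}\phi_\mu^k$.
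\end{proof}

Inverting these sums, we get for $\la+Q\in D^\si$, $1\le l\le p-1$ and any $N\in\Z_{\mu,l}$:
\begin{equation}\label{invert}
F_\la=\sum_{t=0}^{p-1}\chi^t_\la,\qquad
G_\la=\sum_{t=0}^{p-1}\om^{lt}\chi^t_\la,\qquad
H_{\mu,k}=\sum_{t=0}^{p-1}\om^{-kt}\chi^t_{N,\mu}.
\end{equation}

\section{Transformation Laws}

We transform the numerators of $G_\la$ and $H_{\mu,k}$, then their denominators, and then the characters. For $1\le k\le p-1$, define $k'$ by $1\le k'\le p-1$ and $kk'\equiv-1\pmod p$.

\subsection{Fourier transforms of the weights}

The lattice $R=P\cap P^*$ is integral, so $a\mapsto\e(|a|^2/2)$ is a character of $R/M$ with values $\pm1$. Hence there is $w\in M^*$ with
\begin{equation}\label{w}
\e(k|a|^2/2)=\e((w|a))=\pm1\qquad(a\in R,\ 1\le k\le p-1).
\end{equation}
Indeed, for $p=2$ only $k=1$ occurs, and every character of $R/M$ is given by pairing with an element of $M^*$. For odd $p$ the character is trivial by \eqref{H}, and we take $w=0$.

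Let $\C(k,\mu)\subset k\mu+w+P^*$ be a set of representatives of $k\mu+w+P^*$ modulo $R$. Define the Gauss sums
\[
\Gamma_k(u)=\sum_{a\in P/M}\e\bigl(\tfrac k2|a|^2-(a|u)\bigr)\qquad(u\in M^*,\ 0\le k\le p-1).
\]

\begin{lemma}\label{fourier}
For $\la\in P^*$, $\mu\in M^*$ and $1\le k\le p-1$, the following identities hold on $A$:
\begin{align}
|A|^{1/2}\,\hat\de_\la&=\sum_{\nu\in\C}\e(-(\la|\nu))\,f_{\nu,0},\label{f1}\\
|A|^{1/2}\,\hat f_{\mu,0}&=|P/M|\sum_{\ga\in P^*/M}\e(-(\mu|\ga))\,\de_\ga,\label{f2}\\
|A|^{1/2}\,\hat f_{\mu,k}&=\Gamma_k(w)\sum_{\nu\in\C(k,\mu)}\e(-(\mu|\nu))\,f_{\nu,k'}.\label{f3}
\end{align}
\end{lemma}

\begin{proof}
Identity \eqref{f1} says that $y\mapsto\e(-(\la|y))$ is constant on the cosets of $P$. Writing $x=\mu+a$ in the definition of the Fourier transform gives, for $0\le k\le p-1$,
\begin{equation}\label{f4}
|A|^{1/2}\,\hat f_{\mu,k}(y)=\e(-(\mu|y))\,\Gamma_k(y-k\mu).
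\end{equation}
Since $\Gamma_0$ is $|P/M|$ times the indicator function of $P^*$, this proves \eqref{f2}.

Now let $k\ne0$. The sum $\Gamma_k(u)$ depends only on $u$ modulo $P^*$, and the substitution $a\mapsto a+b$ gives
\begin{equation}\label{square}
\Gamma_k(u+kb)=\e\bigl(-\tfrac k2|b|^2-(b|u)\bigr)\,\Gamma_k(u)\qquad(b\in P).
\end{equation}
For $b\in R$, by \eqref{w}, this reads $\Gamma_k(u)=\e((b|w-u))\,\Gamma_k(u)$. So $\Gamma_k(u)=0$ unless $u-w\in R^*=P^*+P$. Thus both sides of \eqref{f3} vanish outside $k\mu+w+P^*+P$, which is the disjoint union of the cosets $\nu+P$ with $\nu\in\C(k,\mu)$.

Multiplication by $k$ is invertible on $P/M$. It therefore remains to compare the two sides at $y=\nu+kb$, where $\nu\in\C(k,\mu)$ and $b\in P$. By \eqref{f4} and \eqref{square} with $u=\nu-k\mu\in w+P^*$, the left side is
\[
\Gamma_k(w)\,\e(-(\mu|\nu))\,\e\bigl(-(b|\nu)-\tfrac k2|b|^2\bigr).
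\]
The right side has the same value, because
\[
f_{\nu,k'}(\nu+kb)=\e\bigl(kk'\bigl((b|\nu)+\tfrac k2|b|^2\bigr)\bigr)
=\e\bigl(-(b|\nu)-\tfrac k2|b|^2\bigr)
\]
by \eqref{ptors} and $kk'\equiv-1\pmod p$.
\end{proof}

\subsection{Transformation laws for graded traces}

\begin{lemma}\label{etalemma}
For $1\le k\le p-1$, we have
\begin{gather*}
\eta(-p/\tau)=(-\ii\tau/p)^{1/2}\eta_0(\tau),\qquad
\eta_0(-1/\tau)=(-\ii p\tau)^{1/2}\eta(p\tau),\\
\eta_k(-1/\tau)=e^{\pi\ii s(k',p)}(-\ii\tau)^{1/2}\,\eta_{k'}(\tau).
\end{gather*}
\end{lemma}

\begin{proof}
The first two formulas are the inversion law for $\eta$ at $\tau/p$ and at $p\tau$. For the third, write $kk'+1=mp$ and $\tau'=(\tau+k')/p$. Then
\[
p\tau'-k'=\tau,\qquad \frac{k\tau'-m}{p\tau'-k'}=\frac{-1/\tau+k}p.
\]
Apply \eqref{dedekind} at $\tau'$ with $(a,b,c,t)=(k,-m,p,-k')$. The factor $\e((k-k')/(24p))$ cancels against the normalizations of $\eta_k$ and $\eta_{k'}$.
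\end{proof}

Set
\begin{equation}\label{uk}
u_k=e^{-\pi\ii d\,s(k',p)}\;\frac{\Gamma_k(w)}{|A|^{1/2}}\qquad(1\le k\le p-1).
\end{equation}

\begin{proposition}\label{Strace}
For $\mu\in M^*$ and $1\le k\le p-1$, we have
\begin{align}
F_\la|S&=|D|^{-1/2}\sum_{\ga\in D}\e(-(\la|\ga))\,F_\ga&&(\la\in Q^*),\label{SF}\\
G_\la|S&=z\,v_0\sum_{\nu\in\C}\e(-(\la|\nu))\,H_{\nu,0}&&(\la\in P^*),\label{SG}\\
H_{\mu,0}|S&=v_0\sum_{\ga\in P^*/M}\e(-(\mu|\ga))\,G_\ga,\label{SH0}\\
H_{\mu,k}|S&=u_k\sum_{\nu\in\C(k,\mu)}\e(-(\mu|\nu))\,H_{\nu,k'}.\label{SHk}
\end{align}
\end{proposition}

\begin{proof}
Apply \eqref{poisson} to the numerators, with $K=Q$ in the first case and $K=M$ in the others. In the last three cases, use Lemma \ref{fourier} for the Fourier transforms and Lemma \ref{etalemma} for the denominators. The powers of $-\ii\tau$ cancel. The constants obtained in \eqref{SG} and \eqref{SH0} are $p^{d/2}/(\kappa|A|^{1/2})$ and $\kappa|P/M|/(p^{d/2}|A|^{1/2})$. By \eqref{v0}, they equal $zv_0$ and $v_0$.
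\end{proof}

\subsection{Transformation laws for orbifold characters}

In the next theorem, $t$ runs from $0$ to $p-1$. For $\la+Q\in D^\si$, put $\epsilon_\la=1$ if $\la\in P^*$, and $\epsilon_\la=0$ if $\la+Q$ does not meet $\h_0$.

\begin{theorem}\label{main}
Let $Q$ be a positive-definite even lattice, and let $\si$ be an isometry of $Q$ of prime order $p$ satisfying \eqref{H}. Let $v_0=|D^\si|^{-1/2}$, and let $u_k$ be given by \eqref{uk}. The characters in Theorem \ref{class} transform as follows.

\smallskip\noindent
{\upshape(i)} For Type 1, $\chi^j_\la(\tau+1,h)=\e\bigl(\frac{|\la|^2}2-\frac r{24}\bigr)\chi^j_\la(\tau,h)$, and
\begin{align*}
\chi^j_\la|S={}&\frac1{p|D|^{1/2}}\sum_{\ga\in D^\si}\sum_t\e(-(\la|\ga))\,\chi^t_\ga
+\frac1{|D|^{1/2}}\sum_{\ga\in\Orb}\e(-(\la|\ga))\,\chi_\ga\\
&+\frac{\epsilon_\la v_0}p\sum_{l=1}^{p-1}\sum_{\mu\in\C}\sum_{N\in\Z_{\mu,l}}\sum_t\om^{jl}\,\e(-(\la|\mu))\,\chi^t_{N,\mu}.
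\end{align*}
{\upshape(ii)} For Type 2, $\chi_\la(\tau+1,h)=\e\bigl(\frac{|\la|^2}2-\frac r{24}\bigr)\chi_\la(\tau,h)$, and
\begin{align*}
\chi_\la|S={}&\frac1{|D|^{1/2}}\sum_{\ga\in D^\si}\sum_t\e(-(\la|\ga))\,\chi^t_\ga\\
&+\frac1{|D|^{1/2}}\sum_{\ga\in\Orb}\Bigl(\sum_{i=0}^{p-1}\e(-(\la|\si^i\ga))\Bigr)\chi_\ga.
\end{align*}
{\upshape(iii)} For Type 3, with $N\in\Z_{\mu,l}$,
\[
\chi^j_{N,\mu}(\tau+1,h)=\om^{-j}\,\e\bigl(\Delta+\tfrac{|\mu|^2}2-\tfrac r{24}\bigr)\chi^j_{N,\mu}(\tau,h),
\]
and
\begin{align*}
\chi^j_{N,\mu}|S={}&\frac{v_0}p\sum_{\ga\in P^*/M}\sum_t\om^{lt}\,\e(-(\mu|\ga))\,\chi^t_\ga\\
&+\frac1p\sum_{k=1}^{p-1}u_k\sum_{\nu\in\C(k,\mu)}\sum_t\om^{jk-k't}\,\e(-(\mu|\nu))\,\chi^t_{N',\nu},
\end{align*}
where in each term $N'$ is any element of $\Z_{\nu,lk}$, with $lk$ taken modulo $p$.
\end{theorem}

\begin{proof}
Modulo $\ZZ$, the eigenvalues of $L_0$ are $|\la|^2/2$ on $V_{\la+Q}$ and $\Delta+|\mu|^2/2-j/p$ on $N^j_\mu$. This gives the three laws for $\tau\mapsto\tau+1$.

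Split the sum \eqref{SF} into $\si$-orbits. Since $h\in\h_0$, we have $F_{\si\ga}=F_\ga$. For $\ga\in D^\si$ we have $F_\ga=\sum_t\chi^t_\ga$ by \eqref{invert}. This proves (ii).

If $\la+Q\in D^\si$, then $\sum_i\e(-(\la|\si^i\ga))=p\,\e(-(\la|\ga))$, so the same computation shows that $\frac1pF_\la|S$ is the first line in (i). The second line is $\frac1p\sum_{l=1}^{p-1}\om^{jl}G_\la|S$. This follows from \eqref{SG}, because $zH_{\mu,0}=\sum_{N\in\Z_{\mu,l}}\sum_t\chi^t_{N,\mu}$ for every $l$, by Lemma \ref{count} and \eqref{invert}.

For (iii), apply \eqref{SH0} and \eqref{SHk} to $\chi^j_{N,\mu}=\frac1p\sum_k\om^{jk}H_{\mu,k}$. Then substitute $G_\ga=\sum_t\om^{lt}\chi^t_\ga$ and $H_{\nu,k'}=\sum_t\om^{-k't}\chi^t_{N',\nu}$ from \eqref{invert}.
\end{proof}

For an irreducible $V_Q^\si$-module $X$ with character $\chi_X$, put
\[
\asdim X=\lim_{y\to0^+}e^{-\pi r/(12y)}\chi_X(\ii y,0),\qquad
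\qdim X=\frac{\asdim X}{\asdim V_Q^\si}.
\]

\begin{corollary}\label{dims}
The modules of Types 1, 2 and 3 have asymptotic dimensions
\[
p^{-1}|D|^{-1/2},\qquad |D|^{-1/2},\qquad p^{-1}|D^\si|^{-1/2},
\]
and quantum dimensions $1$, $p$ and $|D/D^\si|^{1/2}$, respectively.
\end{corollary}

\begin{proof}
Take $h=0$ and $\tau=\ii/y$ in Theorem \ref{main}. As $y\to0^+$, the quantity $e^{-\pi r/(12y)}\chi_X(\ii/y,0)$ tends to $1$ for $X=V_Q^\si$. It tends to $0$ for all other $X$, since $L_0$ is positive on them. So the asymptotic dimension is the coefficient of $\chi^0_0$ in the transformation law.
\end{proof}

\begin{remark}\label{compare}
Theorem \ref{class} is Theorem 4.19 of \cite{BEKT}, Theorem \ref{main} gives Theorems 5.16--5.18 and 6.1, and Corollary \ref{dims} is Corollary 5.20. There, $\kappa$ is written $d(\si)$, and the elements of $\Z_{\mu,l}$ are written $M(\mu,\zeta;\si^l)$. By \eqref{v0}, the constant $v_0$ of that paper equals ours, and its $D^\si_\la/|\Z_\mu|$ equals $\epsilon_\la v_0$. Its unspecified constants $v_k$ are given by $\ii^{r_0/2}v_k=u_k$. Its exponent $k^{p-2}$ is congruent to $-k'$ modulo $p$.

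Three points in the printed statements need care.
\begin{enumerate}
\item In Type 3, the transformation laws require $j$ to label the eigenvalues of $\si^l$, as it does here. Theorem 4.19 labels those of $\si$ instead, which amounts to the relabeling $j\mapsto jl$.
\item The factor $e^{\pi\ii|h|^2/\tau}$, which we have built into $|S$, is missing from the last sum in Theorem 5.18 and in Theorem 6.1.
\item For $p=2$, the last sum must run over $\mu+w+P^*$ rather than $\mu+P^*$; see Section \ref{A3}.
\end{enumerate}
As in \cite{BEKT}, these are identities among characters. The characters are in general linearly dependent, and we make no claim about the $S$-matrix of the full one-point functions.
\end{remark}

\section{Examples in Orders $2$ and $3$}\label{examples}

We test \eqref{uk} on two diagram automorphisms that are also treated in \cite{BEKT}. In both, $r_0=2$ and $d=1$.

\subsection{The root lattice $A_3$}\label{A3}

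Here $p=2$, $P=P^*\cong\ZZ^2$, and $M$ is the even sublattice of $P$. So $|A|=4$, and we may take $w=(\frac12,\frac12)$. We find $\Gamma_1(w)=2$ and $s(1,2)=0$, hence $u_1=1$. Formula \eqref{SHk} gives $H_{0,1}|S=H_{w,1}$, in agreement with the direct calculation in \cite[Lemma 6.3]{BEKT}. Since $w\notin P$, the shift by $w$ cannot be omitted.

\subsection{The root lattice $D_4$}

For triality, $p=3$, $M\cong A_2$ and $P=M^*$. Also $v_0=1$ and $\Delta=1/9$. We have $\Gamma_1(0)=1+2\om=\ii\sqrt3$ and $s(2,3)=-1/18$. Therefore
\[
u_1=\ii\,e^{\pi\ii/18}=\e(5/18),\qquad u_2=\overline{u_1}.
\]
This value can be checked without Gauss sums or Dedekind sums. Take $h=0$ and write $H_k=H_{0,k}$. Then $H_0(\tau)=G_0(-1/\tau)$ and $G_0(\tau-1)=\e(\frac16)G_0(\tau)$. Moreover, \eqref{phimu} gives $H_1(\tau)=\e(\frac1{18})H_0(\tau+1)$ and $H_0(\tau-1)=\e(\frac1{18})H_2(\tau)$. Hence
\begin{align*}
H_1(-1/\tau)&=\e(\tfrac1{18})\,G_0\Bigl(-1-\frac1{\tau-1}\Bigr)\\
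&=\e(\tfrac1{18}+\tfrac16)\,H_0(\tau-1)=\e(\tfrac5{18})\,H_2(\tau).
\end{align*}
The coefficients $\pm\ii$ in \cite[Section 7.2]{BEKT} should therefore be $\e(\pm5/18)$. The difference is the phase in Lemma \ref{etalemma}.

\end{document}
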